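\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\til}{\widetilde}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\hi}{\mathbf{1}_{\geq\lambda}}

\title[Local rigidity of the marked length spectrum]{A short proof of the local rigidity of the marked length spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillarmou and Lefeuvre proved that a metric with Anosov geodesic flow, non-positively curved if the dimension is at least $3$, is determined among nearby metrics by its marked length spectrum. We give a short proof of their theorem, with a stability estimate, which only integrates along geodesic segments of finite length. The anisotropic spaces, the continuation of the resolvent and the wavefront set analysis of the earlier proofs are replaced by a distortion bound for large spheres and the Cauchy--Schwarz inequality. Structural stability and the positive or approximate Liv\v{s}ic theorems are not needed either.
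\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq2$, and let $\mc{C}$ be the set of its non-trivial free homotopy classes of loops. The \emph{marked length spectrum} of a Riemannian metric $g$ is the function
\[
L_g:\mc{C}\to\R^+,\qquad L_g(c):=\inf_{\gamma\in c}\ell_g(\gamma),
\]
where $\ell_g$ is the length. When the geodesic flow is Anosov, for instance in negative curvature, $L_g(c)$ is the length of the only closed geodesic in $c$. Burns and Katok \cite{bk} asked whether $L_g$ determines a negatively curved metric up to isometry.

For surfaces the answer is positive, by Otal \cite{ot} and Croke \cite{cr}, and Guillarmou--Lefeuvre--Paternain \cite{glp} extended it to Anosov metrics. In higher dimension it is positive within a conformal class, by Katok's argument \cite{ka}, and when one metric is locally symmetric, by Hamenst\"adt \cite{ha} and Besson--Courtois--Gallot \cite{bcg}. The local question was settled by Guillarmou and Lefeuvre \cite[Theorem 1]{gl}. Their theorem is the last assertion below, for $N>3n/2+8$, and our purpose is to prove it by simpler means.

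\begin{theo}\label{th1}
Let $g_0$ be a smooth metric on $M$ with Anosov geodesic flow. If $n\geq3$, assume that its sectional curvature is non-positive. Let $N>3n/2+5$ be a real number. There are $\eps,C>0$ such that, for every $C^N$ metric $g$ with $\|g-g_0\|_{C^N}<\eps$, some diffeomorphism $\phi$ isotopic to the identity satisfies
\[
\|\phi^*g-g_0\|_{C^1}^2\leq C\,\|g-g_0\|_{C^N}\,\|L_g/L_{g_0}-1\|_{\ell^\infty(\mc{C})}.
\]
In particular, if $L_g=L_{g_0}$ then $\phi^*g=g_0$, and in this case $\phi$ is smooth when $g$ is.
\end{theo}

Up to a factor $1/2$, the linearisation of $g\mapsto L_g/L_{g_0}$ is the \emph{X-ray transform} $I_2$, which averages a symmetric $2$-tensor over each closed geodesic. Its injectivity on smooth divergence-free tensors was known before \cite{gl}, from the works of Croke--Sharafutdinov \cite{cs} and Paternain--Salo--Uhlmann \cite{psu1,psu2}. As in \cite{gl}, this is our starting point, and the only use of the hypothesis on dimension or curvature. The difficulty is to turn injectivity into an estimate strong enough to absorb a quadratic error. The following one suffices.

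\begin{theo}\label{th2}
Let $g_0$ be as in Theorem \ref{th1} and let $s>3n/2+5$. There is $C>0$ such that every divergence-free $f\in H^s(M;S^2T^*M)$ satisfies
\[
\|f\|_{C^1}^2\leq C\,\|I_2f\|_{\ell^\infty}\,\|f\|_{H^s}.
\]
\end{theo}

All the earlier proofs of local rigidity that we know of rest on Guillarmou's operator $\Pi_2$ \cite{gu}. It is built from the resolvent of the geodesic vector field, continued meromorphically on anisotropic Sobolev spaces \cite{fs}, and it is shown to be pseudodifferential by means of the wavefront set of that resolvent \cite{dz}. A second theorem is then needed to connect $\Pi_2$ with closed geodesics. In \cite{gl} this is the positive Liv\v{s}ic theorem, for which Gou\"ezel--Lefeuvre \cite{gole} gave a substitute, the approximate Liv\v{s}ic theorem. Guillarmou--Knieper--Lefeuvre \cite{gkl} and Guedes Bonthonneau--Lefeuvre \cite{gbl} use instead the geodesic stretch provided by structural stability. The latter authors also prove radial estimates in H\"older--Zygmund spaces and reach every $N>3$, an improvement that we do not recover. See \cite{ha2,le} for accounts of this theory, and \cite{ddmo} for a recent use of it for the unmarked spectrum.

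We do not construct $\Pi_2$, and we solve no cohomological equation. Let $S_Tf$ be the integral of $f$ over geodesic segments of length $T$, a function on the unit tangent bundle. The proof compares two descriptions of the non-negative form
\[
Q_T(f,w)=T^{-1}\cjg S_Tf,S_Tw\cjd_{L^2}.
\]
By closing up geodesic segments, $Q_T(f,f)$ is small when $I_2f$ is small and $T$ is suitably large. By a computation in polar coordinates, $Q_T$ is the form of a fixed operator $P$, elliptic on divergence-free tensors, up to an error of size $1/T$ and a smoothing error of size $T$. The latter grows only linearly, so at frequency $\la$ we may take $T$ to be any power of $\la$. The Cauchy--Schwarz inequality for $Q_T$ then bounds the high frequencies of $Pf$, and Theorem \ref{th2} follows by compactness. Besides the injectivity of $I_2$, we quote only the classical facts listed in Section \ref{sec:anosov} and standard elliptic theory on $M$.

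Several ideas come from earlier work. The scheme of gauge fixing, Taylor expansion and interpolation is that of \cite{gl}, and has its origin in boundary rigidity \cite{cds,su}. For $f$ of mean zero, the limit of $Q_T(f,f)$ as $T\to\infty$ is the variance, which is identified with $\cjg\Pi_2f,f\cjd$ and used for rigidity in \cite{gkl}. The separation of short and long times appears in \cite{gu,gole}, and the ellipticity of the short-time part is the computation of Stefanov--Uhlmann \cite{su}. Lemma \ref{lem:closing} is the familiar first step of Liv\v{s}ic's theorem, and Lemma \ref{lem:distortion} is the analogue for spheres of the distortion bounds along stable leaves used in \cite{dmm,goli}. Our contribution is the finite-time argument of Section \ref{sec:QT}, along with the direct proof of the Taylor estimate in Proposition \ref{prop:taylor}.

\section{The X-ray transform and the marked length spectrum}

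\subsection{Anosov manifolds}\label{sec:anosov}
We fix a smooth metric $g_0$ with Anosov geodesic flow $\varphi_t:SM\to SM$. Norms, distances and the connection $\nabla$ refer to $g_0$ unless otherwise indicated. Constants may change from line to line and depend only on $g_0$ and on the regularity exponents. After rescaling, we assume that the injectivity radius exceeds $2$. The Anosov property provides a continuous invariant splitting $T(SM)=\R X\oplus E_s\oplus E_u$, where $X$ generates the flow, and $C,\nu>0$ such that
\[
\|d\varphi_t|_{E_s}\|+\|d\varphi_{-t}|_{E_u}\|\leq Ce^{-\nu t},\qquad t\geq0.
\]
We use three classical facts.
\begin{enumerate}
\item[(a)] There are no conjugate points. The vertical bundle of $SM\to M$ is contained in $E_s\oplus E_u$ and meets $E_s$ trivially. No closed geodesic is contractible, and each $c\in\mc{C}$ contains exactly one, denoted by $\gamma_c$. See \cite{kl,ma,eb}, and also \cite{am}.
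\item[(b)] A normal Jacobi field $Y$ along a unit speed geodesic, with $Y(0)=0$, satisfies $|Y'(t)|\leq C|Y(t)|$ for $t\geq1$. This is the Riccati comparison in the absence of conjugate points \cite[Section 2]{eb}.
\item[(c)] The flow is topologically mixing \cite{an}. Hence there is $T_0$ such that, for all $z\in SM$ and $T>0$, some periodic point $p$ with a period in $[T,T+T_0]$ satisfies $d(\varphi_tz,\varphi_tp)<1$ for $0\leq t\leq T$, in the Sasaki distance. This is Bowen's specification property for a single segment \cite{bo}, \cite[Section 18.3]{kh}.
\end{enumerate}

\begin{lemm}\label{lem:jacobi}
If $Y$ is as in \textup{(b)}, $t\geq1$ and $0\leq r\leq t$, then
\[
|Y(r)|+|Y'(r)|\leq Ce^{-\nu(t-r)}|Y(t)|.
\]
\end{lemm}
\begin{proof}
We have $(Y(r),Y'(r))=d\varphi_r\zeta$ for a vertical vector $\zeta=\zeta_s+\zeta_u\in E_s\oplus E_u$. By (a) and compactness, $|\zeta_s|\leq C|\zeta_u|$, so that $|d\varphi_r\zeta_s|\leq C|\zeta_u|\leq C|d\varphi_r\zeta_u|$. Therefore
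\[
|d\varphi_r\zeta|\leq C|d\varphi_r\zeta_u|\leq Ce^{-\nu(t-r)}|d\varphi_t\zeta_u|\leq Ce^{-\nu(t-r)}|d\varphi_t\zeta|,
\]
and $|d\varphi_t\zeta|\leq C|Y(t)|$ by (b).
\end{proof}

Tensors on $M$ are lifted to the universal cover $\til M$ without change of notation. By (a), every $y\in\til M$ is the centre of global polar coordinates. For $x\neq y$ we write
\begin{equation}\label{polar}
x=\exp_y(\rho\,\omega),\qquad \rho=d(y,x),\quad \omega\in S_y\til M,\qquad dx=J\,d\rho\,d\omega,\qquad V:=\nabla\rho,
\end{equation}
where $dx$ is the Riemannian measure. We regard $\rho$, $\omega$ and $J$ as functions of $x$.

\subsection{The X-ray transform}
For a continuous symmetric $2$-tensor $f$, put $\pi_2^*f(x,v):=f_x(v,v)$ on $SM$, and
\[
S_Tf:=\int_0^T\pi_2^*f\circ\varphi_t\,dt,\qquad
I_2f(c):=\frac1{L_{g_0}(c)}\int_0^{L_{g_0}(c)}f(\dot\gamma_c(t),\dot\gamma_c(t))\,dt.
\]
Note that $\|I_2f\|_{\ell^\infty}\leq\|f\|_{C^0}\leq\|f\|_{C^1}$. Let $D$ be the symmetrised covariant derivative on $1$-forms and $D^*=-\operatorname{Tr}\nabla$ its adjoint. We call $f$ \emph{divergence-free} if $D^*f=0$.

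\begin{prop}[\cite{cs,psu1,psu2}]\label{prop:inj}
Let $g_0$ be as in Theorem \ref{th1}. If $f\in C^\infty(M;S^2T^*M)$ satisfies $D^*f=0$ and $I_2f=0$, then $f=0$.
\end{prop}

For surfaces this is \cite[Theorem 1.1]{psu1}. In non-positive curvature, see \cite[Theorem 1.3]{cs} and \cite[Theorem 1.4]{psu2}. If $M$ is not orientable, apply these results on its orientation cover. Their proofs are based on the smooth Liv\v{s}ic theorem and the Pestov identity, and are independent of $\Pi_2$.

For $y,x\in\til M$, let $F(y,x)=F(x,y)$ be the integral of $f(\dot\gamma,\dot\gamma)$ along the unit speed geodesic $\gamma$ from $y$ to $x$.

\begin{lemm}\label{lem:lip}
If $f$ is $C^1$, the continuous function $F_y:=F(y,\cdot)$ is $C^1$ on $\til M\setminus\{y\}$, where it satisfies $VF_y=f(V,V)$ and $|dF_y|\leq C\|f\|_{C^1}$.
\end{lemm}
\begin{proof}
Only the bound in a unit direction $e\perp V(x)$ needs a proof. Let $t=\rho(x)$, and let $Y$ be the Jacobi field along $\gamma$ with $Y(0)=0$ and $Y(t)=e$. Then
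\[
dF_y(e)=\int_0^t\big((\nabla_Yf)(\dot\gamma,\dot\gamma)+2f(Y',\dot\gamma)\big)\,dr,
\]
so it is enough to bound $\int_0^t(|Y|+|Y'|)\,dr$. For $t\geq1$, use Lemma \ref{lem:jacobi}. For $t\leq1$ we have $|Y|+|Y'|\leq C/t$, since $d\exp_y$ is uniformly invertible on the unit ball.
\end{proof}

\begin{lemm}\label{lem:closing}
For $f\in C^1(M;S^2T^*M)$ and $T>0$,
\[
\|S_Tf\|_{L^\infty}\leq C\|f\|_{C^1}+T\|I_2f\|_{\ell^\infty}.
\]
\end{lemm}
\begin{proof}
Given $z\in SM$, take $p$ as in (c). The geodesic segments of length $T$ issued from $z$ and $p$ have lifts to $\til M$ which stay within distance $1$. Lemma \ref{lem:lip}, applied at each end, gives $|S_Tf(z)-S_Tf(p)|\leq C\|f\|_{C^1}$. Completing the period of $p$, we get $|S_Tf(p)|\leq(T+T_0)\|I_2f\|_{\ell^\infty}+T_0\|f\|_{C^0}$.
\end{proof}

\subsection{Linearisation of the marked length spectrum}
Write $\mc{L}(g):=L_g/L_{g_0}$. The next estimate replaces \cite[Proposition 2.1]{gl}. It is proved by calibration: the function $\rho+\frac12F_y$ solves the eikonal equation of $g_0+f$ up to a quadratic error.

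\begin{prop}\label{prop:taylor}
If $g=g_0+f$ with $\|f\|_{C^1}\leq1/2$, then
\[
\|\mc{L}(g)-1-\tfrac12I_2f\|_{\ell^\infty}\leq C\|f\|_{C^1}^2.
\]
\end{prop}
\begin{proof}
Let $A:=\|f\|_{C^1}$ and $c\in\mc{C}$. From $L_g(c)\leq\ell_g(\gamma_c)$ and $\sqrt{1+a}\leq1+a/2$ we obtain
\begin{equation}\label{upper}
\mc{L}(g)(c)\leq1+\tfrac12I_2f(c)\leq2.
\end{equation}
Choose $y$ on a lift of $\gamma_c$, and let $\tau$ be the deck transformation in the class $c$ which translates this lift by $L_{g_0}(c)$. Put $u:=\rho+\frac12F_y$. The dual metric of $g$ is $|\xi|_g^2=|\xi|^2-f(\xi^\sharp,\xi^\sharp)+O(A^2|\xi|^2)$. By Lemma \ref{lem:lip}, uniformly on $\til M\setminus\{y\}$,
\[
|du|_g^2=1+VF_y-f(V,V)+O(A^2)=1+O(A^2).
\]
As $u(y)=0$, it follows that $u\leq(1+CA^2)\,d_g(y,\cdot)$. Any loop $\sigma\in c$ lifts to a path from some point $y'$ to $\tau y'$. Hence, for all integers $m\geq1$,
\[
mL_{g_0}(c)\big(1+\tfrac12I_2f(c)\big)=u(\tau^my)\leq(1+CA^2)\big(m\,\ell_g(\sigma)+2d_g(y,y')\big).
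\]
Divide by $m$, let $m\to\infty$ and take the infimum over $\sigma$. This gives $1+\frac12I_2f(c)\leq(1+CA^2)\mc{L}(g)(c)$, which together with \eqref{upper} proves the claim.
\end{proof}

\section{The operator $P$ and high frequency estimates}

Let $\Lambda:=(1+\nabla^*\nabla)^{1/2}$, acting on tensors on $M$, and $\|f\|_{H^s}:=\|\Lambda^sf\|_{L^2}$. We denote by $\hi$ the spectral projector of $\Lambda$ on $[\la,\infty)$. The space $L^2(SM)$ is taken with respect to the Liouville measure $dv\,dx$, which is invariant under $\varphi_t$ and under $v\mapsto-v$.

\subsection{The operator $P$}
Fix an even function $\theta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and define
\[
Pf(x):=\int_\R\theta(t)\int_{S_xM}\pi_2^*f(\varphi_t(x,v))\;v^\flat\otimes v^\flat\,dv\,dt.
\]
Only times below the injectivity radius occur, so the following lemma involves no dynamics. We recall its standard proof, see \cite{su} and \cite[Theorem 4.4]{gole}.

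\begin{lemm}\label{lem:elliptic}
Let $r\geq0$. The operator $P$ is bounded from $H^r$ to $H^{r+1}$. If $f\in L^2$ is divergence-free and $Pf\in H^{r+1}$, then $f\in H^r$ and
\[
\|f\|_{H^r}\leq C_r\big(\|Pf\|_{H^{r+1}}+\|f\|_{L^2}\big).
\]
\end{lemm}
\begin{proof}
With $z=tv\in T_xM$,
\[
Pf(x)=2\int_{T_xM}\theta(|z|)\,\frac{(\exp_x^*f)_z(z,z)\;z^\flat\otimes z^\flat}{|z|^{n+3}}\,dz.
\]
The kernel is a sum of smooth multiples of functions homogeneous of degree $1-n$ in $z$. Thus $P$ is a classical pseudodifferential operator of order $-1$. Its principal symbol $\sigma$ is the Fourier transform in $z$ of the leading part of the kernel. Since $\int_\R e^{it\xi(v)}dt=2\pi\delta(\xi(v))$,
\[
\cjg\sigma(x,\xi)h,h\cjd=\frac{2\pi}{|\xi|}\int_{S_xM\cap\ker\xi}|h(v,v)|^2\,dv,\qquad h\in S^2T^*_xM.
\]
The principal symbol of $D\Lambda^{-3}D^*$ has quadratic form $|\xi|^{-3}|h(\xi^\sharp,\cdot)|^2$. Both forms are non-negative. If both vanish at $h$, then $h$ is zero on $\ker\xi\times\ker\xi$ and $h(\xi^\sharp,\cdot)=0$, so $h=0$. Hence $P+D\Lambda^{-3}D^*$ is elliptic of order $-1$. It agrees with $P$ on divergence-free tensors, and the lemma follows from elliptic regularity.
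\end{proof}

\subsection{Distortion of large spheres}
We use the notation \eqref{polar}. The point of the next lemma is that the bounds do not deteriorate as $\rho\to\infty$.

\begin{lemm}\label{lem:distortion}
For each $k\geq1$ there is $C_k$ such that, for all $y\in\til M$ and all $q\in S^2T_y^*\til M$ with $|q|\leq1$,
\[
|\nabla^k\rho|+|\nabla^k\log J|+|\nabla^k(q(\omega,\omega))|\leq C_k\qquad\text{on }\Omega:=\{\rho\geq1\}.
\]
\end{lemm}
\begin{proof}
The bounds hold on $\{\rho=1\}$ by compactness of $M$. Moreover $|\nabla\rho|=1$, and $\nabla^2\rho$ is bounded on $\Omega$ by (b), because $\nabla_VV=0$ and $\nabla_YV=Y'$ for the normal Jacobi fields $Y$ vanishing at $y$.

We first claim that, for every smooth function $a$ on $\Omega$,
\begin{equation}\label{transport}
\sup_\Omega|\nabla^ka|\leq C_k\Big(\sup_{\rho=1}|\nabla^ka|+\sup_\Omega|V^ka|+\sup_\Omega|\Lie_V\nabla^ka|\Big),
\end{equation}
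where $\Lie_V$ is the Lie derivative. Let $\rho(x)=t\geq1$, and pick $e_1,\dots,e_k$ from an orthonormal basis of $T_x\til M$ containing $V$. If they all equal $V$, then $\nabla^ka(e_1,\dots,e_k)=V^ka$. Otherwise, transport them by the flow of $V$ to fields $e_i(r)$, $1\leq r\leq t$, along the geodesic from $y$ to $x$. Each $e_i(r)$ is either $V$ or a normal Jacobi field vanishing at $y$, and at least one is of the second kind. Lemma \ref{lem:jacobi} gives $\prod_i|e_i(r)|\leq C_ke^{-\nu(t-r)}$, and \eqref{transport} follows by integrating over $[1,t]$ the identity
\[
\frac{d}{dr}\big[\nabla^ka(e_1(r),\dots,e_k(r))\big]=(\Lie_V\nabla^ka)(e_1(r),\dots,e_k(r)).
\]

Next, apply $\nabla^k$ to $Va=\cjg\nabla a,\nabla\rho\cjd$. In the Leibniz expansion, the terms where at most one derivative falls on $\nabla\rho$ add up to
\begin{equation}\label{top}
\nabla^{k+1}a(e_1,\dots,e_k,V)+\sum_{j=1}^k\nabla^ka(e_1,\dots,\widehat{e_j},\dots,e_k,\nabla_{e_j}V).
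\end{equation}
Up to the order of the arguments, this is $(\Lie_V\nabla^ka)(e_1,\dots,e_k)$. Reordering them produces curvature terms with at least two fewer derivatives of $a$. Therefore, on $\Omega$,
\begin{equation}\label{leibniz}
\nabla^k(Va)=\Lie_V\nabla^ka+R_k(a)+\sum_{i=1}^{k-1}\nabla^ia*\nabla^{k+2-i}\rho,\qquad
|R_k(a)|\leq C_k\sum_{i=1}^{k-1}|\nabla^ia|,
\end{equation}
where $*$ stands for a universal sum of contractions.

Take $a=\rho$ and $k\geq3$, so that $Va=1$. By the symmetry of $\cjg\nabla\rho,\nabla\rho\cjd$, the terms $i=1,2$ in \eqref{leibniz} form a second copy of \eqref{top}. Thus
\[
0=2\Lie_V\nabla^k\rho+2R_k(\rho)+\sum_{i=3}^{k-1}\nabla^i\rho*\nabla^{k+2-i}\rho.
\]
This bounds $\Lie_V\nabla^k\rho$ in terms of $\nabla\rho,\dots,\nabla^{k-1}\rho$. By \eqref{transport} and induction, every $\nabla^k\rho$ is bounded on $\Omega$.

Finally, take $a=\log J$ or $a=q(\omega,\omega)$, for which $Va=\operatorname{Tr}\nabla^2\rho$ and $Va=0$ respectively. We now know that $Va$ and all its covariant derivatives are bounded, and so is $V^ka=\nabla^{k-1}(Va)(V,\dots,V)$. Induction on $k\geq1$, using \eqref{leibniz} and \eqref{transport}, bounds $\nabla^ka$.
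\end{proof}

\subsection{The forms $Q_T$}\label{sec:QT}
Recall that $Q_T(f,w):=T^{-1}\cjg S_Tf,S_Tw\cjd_{L^2(SM)}$.

\begin{lemm}\label{lem:QT}
For each $k\in\N$ there is $C_k$ such that, for all $T\geq1$ and all continuous symmetric $2$-tensors $f,w$,
\[
|Q_T(f,w)-\cjg Pf,w\cjd_{L^2}|\leq C_k\|f\|_{L^2}\big(T^{-1}\|w\|_{L^2}+T\|w\|_{H^{-k}}\big).
\]
\end{lemm}
\begin{proof}
The correlation $\kappa(t):=\cjg\pi_2^*f,\pi_2^*w\circ\varphi_t\cjd_{L^2(SM)}$ is bounded by $C\|f\|_{L^2}\|w\|_{L^2}$, and the substitution $v\mapsto-v$ shows that it is even. By invariance of the measure,
\[
Q_T(f,w)=2\int_0^T\Big(1-\frac tT\Big)\kappa(t)\,dt,\qquad
\cjg Pf,w\cjd_{L^2}=2\int_0^2\theta(t)\kappa(t)\,dt.
\]
The lemma is thus clear for $T\leq4$. For $T\geq4$ and $t\in[0,T]$, write $1-t/T=\theta(t)+\psi(t)+e(t)$ with
\[
\psi(t):=\Big(1-\frac tT\Big)\big(1-\theta(t)-\theta(T-t)\big),\qquad
e(t):=\frac{(T-t)\theta(T-t)-t\theta(t)}{T}.
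\]
Since $\int_0^T|e|\leq4/T$, the contribution of $e$ is at most $CT^{-1}\|f\|_{L^2}\|w\|_{L^2}$.

The function $\psi$, extended by zero, is smooth and supported in $[1,T]$, and each of its derivatives is bounded independently of $T$. Using polar coordinates around a lift of each $y\in M$, we find
\begin{equation}\label{far}
\int_0^T\psi(t)\kappa(t)\,dt=\int_M\Big(\int_{\til M}\cjg K_y,w\cjd\,dx\Big)dy,\qquad
K_y:=\psi(\rho)\,f_y(\omega,\omega)\,J^{-1}\,d\rho\otimes d\rho.
\end{equation}
The tensor $K_y$ is smooth and supported in $\{1\leq\rho\leq T\}$. Lemma \ref{lem:distortion} gives $|\nabla^jK_y|\leq C_j|f_y|J^{-1}$ for all $j\geq0$. As $J^{-1}dx=d\rho\,d\omega$,
\[
\int_{\til M}|\nabla^jK_y|\,dx\leq C_jT|f_y|.
\]
Summing $K_y$ over the deck group, we obtain a tensor $\overline K_y$ on $M$ with $\|\overline K_y\|_{W^{j,1}}\leq C_jT|f_y|$ for all $j$. By Sobolev embedding, $\|\overline K_y\|_{H^k}\leq C_kT|f_y|$. The inner integral in \eqref{far} equals $\cjg\overline K_y,w\cjd_{L^2(M)}$, so its absolute value is at most $C_kT|f_y|\,\|w\|_{H^{-k}}$. It remains to integrate in $y$.
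\end{proof}

We can now prove the main estimate. It will provide both the compactness and the regularity needed for Theorem \ref{th2}.

\begin{prop}\label{prop:high}
For each $k\in\N$ there is $C_k$ such that, for all $f\in C^1(M;S^2T^*M)$ and $\la\geq1$,
\[
\|\hi Pf\|_{L^2}\leq C_k\Big(\la^{-k}\|f\|_{C^1}+\|f\|_{C^1}^{1/2}\|I_2f\|_{\ell^\infty}^{1/2}\Big).
\]
\end{prop}
\begin{proof}
We may assume that $\|f\|_{C^1}=1$ and $\hi Pf\neq0$. Put $\delta:=\|I_2f\|_{\ell^\infty}\leq1$ and
\[
T:=\min(\la^{2k},\delta^{-1})\in[1,\infty),\qquad w:=\frac{\hi Pf}{\|\hi Pf\|_{L^2}},
\]
with $\delta^{-1}=\infty$ if $\delta=0$. The tensor $w$ is continuous, because $\hi Pf$ differs from $Pf$ by a finite sum of eigentensors of $\Lambda$. It satisfies $T\|w\|_{H^{-4k}}\leq T\la^{-4k}\leq T^{-1}$. Lemma \ref{lem:QT}, applied with $4k$ in place of $k$ to the pairs $(f,w)$ and $(w,w)$, gives
\[
\|\hi Pf\|_{L^2}=\cjg Pf,w\cjd_{L^2}\leq Q_T(f,w)+C_kT^{-1},\qquad Q_T(w,w)\leq C_k.
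\]
As $T\delta\leq1$, Lemma \ref{lem:closing} gives $Q_T(f,f)\leq CT^{-1}$. By the Cauchy--Schwarz inequality for $Q_T$,
\[
\|\hi Pf\|_{L^2}\leq C_kT^{-1/2}=C_k\max(\la^{-k},\delta^{1/2}).\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

\subsection{Reduction to divergence-free tensors}
The following form of Ebin's slice theorem \cite{ebin} is well known, see also \cite[Theorem 2.1]{cds}. We include the proof.

\begin{lemm}\label{lem:gauge}
Let $N>2$ be a non-integer. If $\|g-g_0\|_{C^N}$ is small enough, there is a $C^{N+1}$ diffeomorphism $\phi$, isotopic to the identity, such that $f:=\phi^*g-g_0$ is divergence-free and $\|f\|_{C^N}\leq C\|g-g_0\|_{C^N}$.
\end{lemm}
\begin{proof}
For a vector field $Z$ which is small in $C^{N+1}$, the map $e_Z(x):=\exp_xZ(x)$ is a diffeomorphism isotopic to the identity. Put $g_Z:=e_Z^*g_0$ and $\Psi(Z,g):=D^*_{g_Z}g$, the divergence being that of the metric $g_Z$. Since $g_0$ is smooth, $g_Z$ is a smooth function of the $1$-jet of $Z$, and $\Psi$ is a smooth function of the $2$-jet of $Z$ and the $1$-jet of $g$. They therefore define smooth maps $C^{N+1}\to C^N$ and $C^{N+1}\times C^N\to C^{N-1}$ near $Z=0$. Differentiating the identity $\Psi(Z,g_Z)=0$, we find
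\[
\partial_Z\Psi(0,g_0)Z=-D^*(\Lie_Zg_0)=-2D^*DZ^\flat.
\]
The operator $D^*D$ is elliptic and self-adjoint. If $Dp=0$, then $(x,v)\mapsto p_x(v)$ is flow invariant, hence constant by (c), hence zero because it is odd. By Schauder theory, $D^*D:C^{N+1}\to C^{N-1}$ is an isomorphism. The implicit function theorem yields $Z$ with $\Psi(Z,g)=0$ and $\|Z\|_{C^{N+1}}\leq C\|g-g_0\|_{C^N}$. Take $\phi:=e_Z^{-1}$, which is bounded in $C^{N+1}$. Then $D^*f=\phi^*\Psi(Z,g)=0$, and $f=\phi^*(g-g_Z)$ obeys the stated bound.
\end{proof}

\subsection{Stability of the X-ray transform. Proof of Theorem \ref{th2}}
We shall use twice the following remark, obtained by summing over dyadic $\la$: if $\|\hi u\|_{L^2}\leq B\la^{-r}$ for all $\la\geq1$, then $\|u\|_{H^{r'}}\leq C_{r,r'}B$ for every $r'<r$.

Suppose that the theorem fails. Then there are divergence-free tensors $f_j\in H^s$ such that, with $\delta_j:=\|I_2f_j\|_{\ell^\infty}$,
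\[
\|f_j\|_{C^1}=1,\qquad \delta_j\|f_j\|_{H^s}\to0.
\]
Since $H^s$ embeds in $C^1$, we also have $\delta_j\to0$. Put $r:=(s+1)/3$; the hypothesis on $s$ says that $r>n/2+2$. Proposition \ref{prop:high} and the boundedness of $P:H^s\to H^{s+1}$ give
\[
\|\hi Pf_j\|_{L^2}\leq C\min\big(\la^{-r}+\delta_j^{1/2},\ \la^{-3r}\|f_j\|_{H^s}\big)
\leq C\la^{-r}\big(1+(\delta_j\|f_j\|_{H^s})^{1/3}\big),
\]
where we used $\min(a+b,c)\leq a+b^{2/3}c^{1/3}$. Fix $r'\in(n/2+2,r)$. The sequence $(Pf_j)$ is bounded in $H^{r'}$, so $(f_j)$ is bounded in $H^{r'-1}$ by Lemma \ref{lem:elliptic}. This space embeds compactly in $C^1$. A subsequence thus converges in $C^1$ to a tensor $f$ with
\[
\|f\|_{C^1}=1,\qquad D^*f=0,\qquad I_2f=0.
\]
Applied to $f$, Proposition \ref{prop:high} gives $\|\hi Pf\|_{L^2}\leq C_k\la^{-k}$ for every $k$. Hence $Pf$ is smooth, and so is $f$ by Lemma \ref{lem:elliptic}. Proposition \ref{prop:inj} now forces $f=0$, a contradiction. \qed

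\subsection{Local rigidity. Proof of Theorem \ref{th1}}
Decreasing $N$ only strengthens the statement, so we assume that $N$ is not an integer. Choose $s\in(3n/2+5,N)$, so that $C^N$ embeds in $H^s$. For $\eps$ small, Lemma \ref{lem:gauge} provides $\phi$ and the divergence-free tensor $f=\phi^*g-g_0$, with $\|f\|_{C^1}\leq1/2$. As $\phi$ is isotopic to the identity, $\mc{L}(g_0+f)=\mc{L}(g)$. By Theorem \ref{th2} and Proposition \ref{prop:taylor},
\[
\|f\|_{C^1}^2\leq C\|f\|_{H^s}\|I_2f\|_{\ell^\infty}
\leq C\|g-g_0\|_{C^N}\big(\|\mc{L}(g)-1\|_{\ell^\infty}+\|f\|_{C^1}^2\big).
\]
If $C\eps\leq1/2$, the last term is absorbed by the left-hand side, and we obtain the estimate of Theorem \ref{th1}. When $L_g=L_{g_0}$, it gives $\phi^*g=g_0$. If in addition $g$ is smooth, then $\phi$ is an isometry between smooth metrics, and is therefore smooth. \qed

\end{document}
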